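\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Pz}{\mathcal P_{\mathrm{fin},0}}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ls}{\mathsf L}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Arbitrary length sets for sumsets and for ideals]{Arbitrary length sets for sumsets and for ideals:\\ the conjectures of Fan--Tringali and Geroldinger--Khadam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite nonempty set of integers greater than $1$. We construct a finite set of nonnegative integers that is a sum of $k$ indecomposable sets if and only if $k\in L$. The number of decompositions of each length can also be prescribed. This proves the conjecture of Fan and Tringali on power monoids. We then show that $L$ is the length set of an ideal in every polynomial ring in at least two variables over an integral domain, which proves the conjecture of Geroldinger and Khadam. The same holds for $\mathbb Z[X]$, for regular local rings of dimension at least two, and for affine domains of dimension at least two over an infinite perfect field.
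\end{abstract}

\maketitle

\section{Introduction}

An \emph{atom} of a commutative monoid is a nonunit that is not a product of two nonunits. A \emph{factorization} of an element $a$ is an expression of $a$ as a product of atoms, taken up to order. The \emph{length set} $\Ls(a)$ is the set of all $k$ such that $a$ is a product of $k$ atoms. Apart from $\{0\}$ and $\{1\}$, every length set is contained in $\N_{\ge2}$.

Kainrath \cite{Ka} proved that every finite nonempty subset of $\N_{\ge2}$ is a length set in a Krull monoid with infinite class group and prime divisors in all classes. Frisch \cite{Fr} proved the same for the ring of integer-valued polynomials over $\mathbb Z$. This property has been conjectured for two basic monoids that are not cancellative: finite sets of integers under set addition, and ideals of a polynomial ring under multiplication. We prove both conjectures.

\subsection*{Sumsets}
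Let $\Pz(\N_0)$ be the monoid of finite subsets of $\N_0$ containing $0$, with the operation $A+B=\{a+b:a\in A,\ b\in B\}$. Fan and Tringali \cite[Section 5]{FT} conjectured that every finite nonempty $L\subseteq\N_{\ge2}$ is a length set of this monoid. The problem is restated as Conjecture 5.1 in Tringali's 2026 survey \cite{Tr}.

Fan and Tringali realized the sets $\{n\}$, $\{2,n\}$ and $\{2,3,\dots,n\}$. To our knowledge the strongest later result is due to Reinhart \cite{Re}. He realized all sumsets of sets of the form $\{1\}$ or $\{2,n\}$, as well as the intervals $\{k,k+1,k+2\}$ with $k\ge2$. He deduced that $\max L/\min L$ takes every rational value $\ge1$.

\begin{mainthm}\label{A}
Let $L\subseteq\N_{\ge2}$ be finite and nonempty, and let $\mu\colon L\to\N_{\ge1}$ be any function. There is a set $X\in\Pz(\N_0)$ such that $\Ls(X)=L$ and, for each $k\in L$, the set $X$ has exactly $\mu(k)$ factorizations of length $k$.
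\end{mainthm}

All length sets of $\Pz(\N_0)$ are finite, so this determines them completely. It also settles the general forms of the conjecture. Let $H$ be any monoid with an element $a$ of infinite order, and let $\mathcal P_{\mathrm{fin},1}(H)$ be the monoid of finite subsets of $H$ containing $1$. The sets consisting of powers of $a$ form a divisor-closed submonoid isomorphic to $\Pz(\N_0)$, which gives \cite[Conjecture 5.1]{Tr}. The conjecture for $\mathcal P_{\mathrm{fin}}(H)$ and $\mathcal P_{\mathrm{fin},\times}(H)$, with $H$ also Dedekind-finite, was reduced to the case of $\Pz(\N_0)$ in \cite[Section 5]{FT}.

\subsection*{Ideals}
For an integral domain $R$, let $\I(R)$ be the monoid of nonzero ideals of $R$ under multiplication. Its atoms are the nonzero proper ideals that are not products of two proper ideals.

Geroldinger and Khadam \cite{GK} studied $\I(R)$ for $R=A[X_1,\dots,X_n]$, where $A$ is a domain and $n\ge2$. They assumed that all length sets of $\I(R)$ are finite and nonempty, which holds when $A$ is noetherian. They showed that $\max L/\min L$ takes every rational value $\ge1$, and that for each $k\ge2$ the union of the length sets containing $k$ is $\N_{\ge2}$ \cite[Theorem 5.1]{GK}. They conjectured that every finite nonempty subset of $\N_{\ge2}$ is a length set \cite[Conjecture 5.12]{GK}. Bogdanovic, Cossu and Khadam \cite{BCK} found further families of atoms and length sets. In the submonoid of monomial ideals, Bogdanovic and Cossu \cite{BC} realized all finite intervals in $\N_{\ge2}$.

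\begin{mainthm}\label{B}
Let $R$ be a domain with a prime ideal $\p$ whose extension to $(1+\p)^{-1}R$ is generated by a regular sequence of length two. Then every finite nonempty $L\subseteq\N_{\ge2}$ is the length set in $\I(R)$ of an ideal containing a power of $\p$. Such a prime exists in each of the following rings:
\begin{enumerate}
\item[(a)] $A[X_1,\dots,X_n]$ and $A[[X_1,\dots,X_n]]$, for every domain $A$ and every $n\ge2$;
\item[(b)] $\mathbb Z[X]$;
\item[(c)] every regular local ring of dimension at least two;
\item[(d)] every finitely generated domain of dimension at least two over an infinite perfect field.
\end{enumerate}
\end{mainthm}

Case (a) contains the Geroldinger--Khadam conjecture. When $R$ is noetherian, all length sets of $\I(R)$ are finite \cite[Proposition 2.2]{GK}, so Theorem~\ref{B} determines them completely. The bound on the dimension cannot be lowered, since ideals of a Dedekind domain factor uniquely.

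Theorem~\ref{B} is not a formal consequence of Theorem~\ref{A}. The monoid $\Pz(\N_0)$ embeds in $\I(A[X_1,X_2])$ by means of monomial ideals \cite{GK}, but these ideals have many divisors outside the image. Our two proofs are independent. In each we encode a finite combinatorial structure in one element and then determine its divisors. For sumsets, the factorizations correspond to the maximal independent sets of an arbitrary graph (Theorem~\ref{graph}). For ideals, they are governed by partitions of an arbitrary hypergraph (Theorem~\ref{hyper}).

\section{Sumsets}

A set of vertices of a graph is \emph{independent} if it contains no edge. ``Maximal'' refers to inclusion.

\begin{theorem}\label{graph}
Let $\Gamma$ be a finite simple graph with vertex set $\Omega$. There are a set $X\in\Pz(\N_0)$ and pairwise distinct atoms $A_v$ and $U_S$, indexed by the vertices $v$ and the maximal independent sets $S$ of $\Gamma$, such that the factorizations of $X$ are exactly
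\[
X=U_S+\sum_{v\in S}A_v .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A} from Theorem~\ref{graph}]
Let $\Gamma$ be the complete multipartite graph with $\mu(k)$ parts of size $k-1$ for each $k\in L$. Its maximal independent sets are its parts.
\end{proof}

The set $X$ will be a union of layers, placed so that all summands but one must divide every layer. This extends Reinhart's analysis of two equal layers \cite[Proposition 3.6]{Re}. The uniqueness of cofactors in Step~2 below is a form of his relative cancellativity. The new ingredient is the nine-point set
\[
Y=\{0,1\}^2\cup\{(2,1)\}\cup\{2,3\}^2\subseteq\N_0^2,
\qquad\qquad
\begin{matrix}
\cdot&\cdot&\bullet&\bullet\\
\cdot&\cdot&\bullet&\bullet\\
\bullet&\bullet&\bullet&\cdot\\
\bullet&\bullet&\cdot&\cdot
\end{matrix}
\]
Each row and each column of $Y$ consists of two or three consecutive points. Hence $Y$ has each of $\{(0,0),(1,0)\}$ and $\{(0,0),(0,1)\}$ as a summand. Their sum $\{0,1\}^2$ is not a summand. Indeed, a translate of $\{0,1\}^2$ through $(2,1)$ contains one of the points $(2,0)$, $(3,1)$, $(1,2)$, and none of these lies in $Y$.

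\begin{proof}[Proof of Theorem~\ref{graph}]
Let $\E$ be the edge set of $\Gamma$. We first work in the monoid $\Pz(\N_0^d)$ of finite subsets of $\N_0^d$ containing $0$, where $d=|\Omega|+|\E|+1$. Denote the standard basis vectors by $e_v$ ($v\in\Omega$) and $f_g$ ($g\in\E\cup\{*\}$). For $S\subseteq\Omega$ put
\[
Q_S=\sum_{v\in S}\{0,e_v\},\qquad Q_\emptyset=\{0\}.
\]
Note that $Q_S$ is an atom exactly when $|S|=1$. For each edge $g=\{v,w\}$, with its ends in a fixed order, put
\[
Y_g=\{ie_v+je_w:(i,j)\in Y\}+Q_{\Omega\setminus g}.
\]
Put $Y_*=Q_\Omega$ and
\[
X=Q_\Omega\ \cup\bigcup_{g\in\E\cup\{*\}}(f_g+Y_g).
\]
The sets in this union are the \emph{layers} of $X$. They are distinguished by their $f$-coordinates. Every line parallel to some $e_v$ that meets $X$ does so in two or three consecutive lattice points.

\smallskip
\emph{Step 1: $Q_S$ divides $X$ if and only if $S$ is independent.}
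If $S$ is independent, it contains at most one end of each edge. Then $Q_S$ divides $Q_\Omega$ and every $Y_g$. Addition distributes over unions, so $Q_S$ divides $X$. If $S$ contains an edge $g=\{v,w\}$, then the point $f_g+2e_v+e_w\in X$ lies in no translate of $Q_g$ contained in $X$. So $Q_g$ does not divide $X$, and neither does $Q_S$.

\smallskip
\emph{Step 2: for independent $S$ there is exactly one set $U_S$ with $X=Q_S+U_S$.}
We claim that for any $Z\subseteq X$ and $v\in\Omega$, the equation $B+\{0,e_v\}=Z$ has at most one solution $B$. The equation can be solved separately on each line parallel to $e_v$. On such a line, $Z$ is contained in three consecutive points. If a solution exists, the part of $Z$ on the line is therefore $\emptyset$, $\{p,p+e_v\}$ or $\{p,p+e_v,p+2e_v\}$. The part of $B$ must then be $\emptyset$, $\{p\}$ or $\{p,p+e_v\}$, respectively. This proves the claim. A solution $B$ is again a subset of $X$, so we can cancel the summands $\{0,e_v\}$ of $Q_S$ one at a time.

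\smallskip
Define the \emph{height} of a point to be the sum of its $f$-coordinates, and the height of a set to be the largest height of its points. The height of a sumset is the sum of the heights of the summands, and $X$ has height $1$.

\smallskip
\emph{Step 3: every divisor of $X$ of height $0$ has the form $Q_S$.}
Let $X=A+B$ with $A$ of height $0$. Let $B_0$ be the set of points of $B$ of height $0$. Then $A+B_0=Q_\Omega$. Let $S$ be the set of coordinates in which some point of $A$ is nonzero. No point of $Q_\Omega$ has a coordinate larger than $1$, so all points of $B_0$ vanish in the coordinates in $S$. Projecting to these coordinates gives $A=Q_S$.

\smallskip
\emph{Step 4: $U_S$ is an atom if and only if the independent set $S$ is maximal.}
If $S\cup\{v\}$ is independent and $v\notin S$, then Step~2 gives $U_S=\{0,e_v\}+U_{S\cup\{v\}}$. Thus $U_S$ is not an atom. Now let $S$ be maximal and $U_S=A+B$. Since $U_S$ has height $1$, we may assume that $A$ has height $0$. By Steps 3 and 1, we have $Q_S+A=Q_{S'}$ for an independent set $S'\supseteq S$. Hence $S'=S$, which forces $A=\{0\}$.

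\smallskip
In any factorization of $X$, one atom has height $1$ and the others have height $0$. By Step~3 the latter have the form $A_v=\{0,e_v\}$, and no $v$ is repeated because $2e_v\notin X$. Their sum is thus $Q_S$ for some $S$, which is independent by Step~1. The remaining atom is $U_S$ by Step~2, and $S$ is maximal by Step~4. Conversely, Step~4 shows that every maximal independent set gives a factorization. The sets $U_S$ are pairwise distinct, because the points of height $0$ in $U_S$ form $Q_{\Omega\setminus S}$.

\smallskip
\emph{Step 5: passage to $\N_0$.}
We have $X\subseteq\{0,\dots,3\}^d$. The additive map $\varphi(z)=\sum_{i=1}^d7^{i-1}z_i$ is injective on $\{0,\dots,6\}^d$. So for $A,B,C\subseteq X$,
\[
A+B=C\iff\varphi(A)+\varphi(B)=\varphi(C).
\]
All divisors of $X$ are subsets of $X$, and all divisors of $\varphi(X)$ are subsets of $\varphi(X)$. Hence $\varphi$ induces a bijection between the divisors of $X$ and those of $\varphi(X)$, under which atoms and factorizations correspond. The set $\varphi(X)$ has the required properties.
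\end{proof}

\section{Ideals: reduction to linear algebra}\label{sec3}

Let $R$ and $\p$ be as in Theorem~\ref{B}. Let $\I_\p$ be the monoid of ideals of $R$ that contain a power of $\p$. A divisor of an ideal contains that ideal, so factorizations of elements of $\I_\p$ are the same in $\I_\p$ as in $\I(R)$. Inverting $1+\p$ does not change the rings $R/\p^k$, and hence does not change the monoid $\I_\p$. We may therefore assume that
\[
\p=(x,y),\qquad x,y\text{ is a regular sequence},\qquad 1+\p\subseteq R^\times .
\]
Put $D=R/\p$. The reader may keep in mind the case $R=K[x,y]_{(x,y)}$, where $D=K$ is a field.

We use two classical results.
\begin{itemize}
\item A regular sequence is quasi-regular: if a homogeneous polynomial vanishes at a regular sequence, then its coefficients lie in the ideal generated by the sequence. Equivalently, the associated graded ring of this ideal is a polynomial ring \cite[Theorem 16.2]{Ma}.
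\item \emph{Zariski's theorem.} In a two-dimensional regular local ring, a product of integrally closed ideals is integrally closed. Every nonzero proper integrally closed ideal is a product, unique up to order, of simple integrally closed ideals \cite[Appendix 5]{ZS}. Here \emph{simple} means proper and not a product of two proper ideals.
\end{itemize}

In this section we attach to certain ideals a submodule of a small $D$-algebra. The assignment is multiplicative, and under a linear condition the submodule determines the ideal.

\subsection{An auxiliary algebra}
Let $I$ be a finite nonempty set with labels $c_i\in\{0,1\}$ for $i\in I$. These data will be chosen in Section~\ref{sec4}. Identify $I$ with $\{1,\dots,M-1\}$, so that $M\ge2$, and put
\[
p_i=c_ix+x^{i+1},\qquad \ell_i=y-p_i,\qquad P_i=(\ell_i,x^M),\qquad t_i=x^M/\ell_i .
\]
The $t_i$ lie in the fraction field of $R$. For $i\ne j$, the difference $p_i-p_j$ is a unit times $x^k$ for some $k$ with $1\le k<M$. Since $\ell_j-\ell_i=p_i-p_j$, we obtain
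\begin{equation}\label{tt}
t_it_j=\varepsilon_{ij}(t_i-t_j),\qquad\text{where}\quad\varepsilon_{ij}=\frac{x^M}{p_i-p_j}\in xR .
\end{equation}
For $\ba=(a_i)\in\N_0^I$ put
\[
P^\ba=\prod_iP_i^{a_i},\qquad \ell^\ba=\prod_i\ell_i^{a_i},\qquad E_\ba=P^\ba/\ell^\ba=\prod_i(R+Rt_i)^{a_i}.
\]
Here and below, $B/\ell^\ba$ denotes the fractional ideal $\{b/\ell^\ba:b\in B\}$. We have $P^\ba\in\I_\p$, and $E_\ba$ is an $R$-submodule of the ring $T=R[t_i:i\in I]$.

Consider the $D$-algebra
\[
\Lambda=D[\tau_i:i\in I]\big/(\tau_i\tau_j:i\ne j).
\]
It is a free $D$-module with basis $1$ and $\tau_i^k$ ($i\in I$, $k\ge1$). Let $\Lambda_\ba$ be the span of $1$ and the $\tau_i^k$ with $1\le k\le a_i$. For a $D$-submodule $V\subseteq\Lambda$, let $V^+$ be the set of elements of $V$ with constant term $0$. The product of two submodules means the span of the products of their elements.

\begin{lemma}\label{basic}
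Let $\ba\in\N_0^I$.
\begin{enumerate}
\item[(i)] The $R$-module $E_\ba$ is generated by $1$ and the $t_i^k$ with $1\le k\le a_i$. For these $i$ and $k$,
\begin{equation}\label{yt}
yt_i^k\equiv c_i\,xt_i^k\pmod{x^2E_\ba}.
\end{equation}
In particular, $\p E_\ba=xE_\ba+yR$.
\item[(ii)] The map $R\to D$ extends to a ring homomorphism $\pi\colon T\to\Lambda$ with $\pi(t_i)=\tau_i$. It maps $E_\ba$ onto $\Lambda_\ba$ with kernel $\p E_\ba$.
\item[(iii)] $P^\ba R_\p\cap R=P^\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{tt}, a monomial involving two different $t_i$ is an $R$-linear combination of two monomials that properly divide it. Induction on the degree gives the stated generators. The congruence follows from $yt_i^k=p_it_i^k+x^Mt_i^{k-1}$.

(ii) Fix $i$. Since $\ell_i\equiv y\pmod x$, the sequence $x^M,\ell_i$ is regular. By quasi-regularity, every polynomial over $R$ that vanishes at $t_i$ has its coefficients in $P_i\subseteq\p$. So $R\to D$ extends to a homomorphism $R[t_i]\to D[\tau_i]$ with $t_i\mapsto\tau_i$. Let $\mathfrak q$ be its kernel. The map extends further to a homomorphism from $R[t_i]_{\mathfrak q}$ to the fraction field of $D[\tau_i]$. For $j\ne i$, equation \eqref{tt} gives
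\[
t_j=\frac{\varepsilon_{ij}t_i}{t_i+\varepsilon_{ij}} .
\]
The numerator maps to $0$ and the denominator maps to $\tau_i\ne0$. Thus $t_j\in R[t_i]_{\mathfrak q}$ and $t_j\mapsto0$. We obtain $\pi_i\colon T\to D[\tau_i]$ with $t_i\mapsto\tau_i$ and $t_j\mapsto 0$ for $j\neq i$.

The natural map $\Lambda\to\prod_iD[\tau_i]$ is injective. The homomorphism $(\pi_i)_{i\in I}$ sends $R$ and all the $t_j$ into its image, and so defines $\pi$. The generators in (i) map to a $D$-basis of $\Lambda_\ba$, which gives the last assertion.

(iii) Let $f\in R$ and $s\in R\setminus\p$ satisfy $sf\in P^\ba$. Choose $e\ge0$ minimal with $x^ef\in P^\ba$, and suppose that $e\ge1$. The element $z=x^ef/\ell^\ba\in E_\ba$ satisfies $sz\in xE_\ba$, so $\pi(s)\pi(z)=0$. Since $\Lambda$ is free over the domain $D$, we get $\pi(z)=0$. By (ii) and (i), we can write $z=xz'+yr$ with $z'\in E_\ba$ and $r\in R$. Multiplying by $\ell^\ba$ shows that $\ell^\ba yr\in xR$. Modulo $x$, the element $\ell^\ba y$ is a power of $y$ and hence not a zero divisor. Therefore $r\in xR$ and $z\in xE_\ba$. This means that $x^{e-1}f\in P^\ba$, contrary to the choice of $e$.
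\end{proof}

\subsection{Types and symbols}
Let $R^*$ be the completion of the local ring $R_\p$. The maximal ideal of $R_\p$ is finitely generated, so $R^*$ is noetherian and $R^*/\p^kR^*=R_\p/\p^kR_\p$ for all $k$ \cite[Tags 05GG and 05GH]{St}. By quasi-regularity, the associated graded ring of $R^*$ is a polynomial ring in two variables over a field. Thus $R^*$ is a two-dimensional regular local ring with regular parameters $x,y$.

Each ideal $P_iR^*$ is integrally closed, being the preimage of the ideal $(x^M)$ of the discrete valuation ring $R^*/(\ell_i)$. It is simple, because it is not contained in $\p^2R^*$. These ideals are pairwise distinct, because for $j\neq i$ the element $\ell_j$ has valuation less than $M$ in $R^*/(\ell_i)$.

For $B\in\I_\p$, let $B^*$ be the integral closure of $BR^*$. By Zariski's theorem, $B\mapsto B^*$ is a homomorphism to a free commutative monoid, and the $P_iR^*$ are distinct members of the basis of that monoid. We say that $B$ has \emph{type} $\ba$ if $B^*=P^\ba R^*$. The type is unique when it exists.

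If $B$ has type $\ba$, then $B\subseteq P^\ba$. Indeed, $P^\ba$ contains a power of $\p$, so $P^\ba R^*$ contracts to $P^\ba R_\p$, which contracts to $P^\ba$ by Lemma~\ref{basic}(iii). We can therefore define the \emph{symbol} of $B$ to be the $D$-module
\[
\sigma(B)=\pi(B/\ell^\ba)\subseteq\Lambda_\ba .
\]

\begin{lemma}\label{types}
Let $B,C\in\I_\p$. Then $BC$ has a type if and only if both $B$ and $C$ do. In that case the type of $BC$ is the sum of their types, and $\sigma(BC)=\sigma(B)\sigma(C)$.
\end{lemma}

\begin{proof}
The assertions about types follow from $(BC)^*=B^*C^*$ and unique factorization. The last assertion holds because $\pi$ is a ring homomorphism.
\end{proof}

Let $c\colon\Lambda^+\to\Lambda^+$ be the $D$-linear map with $c(\tau_i^k)=c_i\tau_i^k$. Call a submodule $V\subseteq\Lambda_\ba$ \emph{large in $\Lambda_\ba$} if it contains an element with constant term $1$ and
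\[
V^++c(V^+)=\Lambda_\ba^+ .
\]

\begin{lemma}\label{lift}
If $V$ is large in $\Lambda_\ba$, then exactly one ideal in $\I_\p$ has type $\ba$ and symbol $V$.
\end{lemma}

\begin{proof}
Write $E=E_\ba$. Consider the ideals $B\in\I_\p$ with $B\subseteq P^\ba$ and $\pi(B/\ell^\ba)=V$. One of them is $B_0=\ell^\ba\,(E\cap\pi^{-1}(V))$. We claim that each such $B$ satisfies
\begin{equation}\label{pB}
\p B=\p P^\ba .
\end{equation}

Identify $E/\p E$ with $\Lambda_\ba$. Multiplication by $x$ and by $y$ gives $D$-linear maps
\[
\xi,\eta\colon\Lambda_\ba\to\p E/\p^2E,
\]
whose images together span the target. By \eqref{yt}, we have $\eta=\xi\circ c$ on $\Lambda_\ba^+$. The image of $\p B/\ell^\ba$ in $\p E/\p^2E$ is $\xi(V)+\eta(V)$. It contains
\[
\xi\big(V^++c(V^+)\big)=\xi(\Lambda_\ba^+)\supseteq\eta(\Lambda_\ba^+).
\]
Since $\Lambda_\ba=V+\Lambda_\ba^+$, this image is all of $\p E/\p^2E$. Hence $\p P^\ba=\p B+\p^2P^\ba$. Iterating, we get $\p P^\ba=\p B+\p^kP^\ba$ for all $k\ge2$. As $B$ contains a power of $\p$, this proves \eqref{pB}.

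Taking integral closures in \eqref{pB} and cancelling $\p^*$ shows that $B$ has type $\ba$. Also by \eqref{pB}, the module $B/\ell^\ba$ contains $\p E$, the kernel of $\pi$ on $E$. Therefore $B=B_0$.
\end{proof}

\section{Ideals: the construction}\label{sec4}

A \emph{hypergraph} $(\Omega,\E)$ consists of a finite nonempty set $\Omega$ of vertices and a set $\E$ of nonempty subsets of $\Omega$, called edges. Call a partition of $\Omega$ \emph{admissible} if every edge meets at most two blocks. Every coarsening of an admissible partition is admissible. An admissible partition is \emph{finest} if it has no proper admissible refinement.

\begin{theorem}\label{hyper}
Let $R$ and $\p$ be as in Theorem~\ref{B}. For every hypergraph $(\Omega,\E)$ there is an ideal $J\in\I_\p$ with
\[
\Ls(J)=\{\,|\Pi| : \Pi\text{ is a finest admissible partition of }\Omega\,\},
\]
where $|\Pi|$ is the number of blocks of $\Pi$.
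\end{theorem}

\subsection{The ideals $J(S,b)$}
We apply Section~\ref{sec3} to the index set
\[
I=\E\ \sqcup\ \bigsqcup_{v\in\Omega}I_v,\qquad I_v=\{(v,0),(v,1)\}\cup\{(v,g):v\in g\in\E\}.
\]
Put $c_i=1$ if $i\in\E$ or $i$ has the form $(v,1)$, and put $c_i=0$ otherwise. A \emph{linear form} is a $D$-linear combination of the $\tau_i$. Define the linear forms
\[
w_{v,1}=\tau_{v,1}-\tau_{v,0}\quad(v\in\Omega),\qquad\quad
w_{v,g}=\tau_{v,g}-\tau_{v,0}+\tau_g\quad(v\in g\in\E).
\]

Let $S\subseteq\Omega$. Define $\ba(S)\in\N_0^I$ as follows. At $i\in I_v$, its coordinate is $1$ if $v\in S$ and $0$ otherwise. At $g\in\E$, its coordinate is $2$ if $g\subseteq S$, is $0$ if $g\cap S=\emptyset$, and is $1$ otherwise.

Let $W_S$ be the span of all $w_{v,1}$ and $w_{v,g}$ with $v\in S$. Let $Z_S$ be the span of the $\tau_g^2$ with $g\in\E$ and $g\subseteq S$. For a linear form $b\in\Lambda_{\ba(S)}$ put
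\[
V(S,b)=D\,(1+b)+W_S+Z_S\ \subseteq\ \Lambda_{\ba(S)} .
\]
We have $c(w_{v,1})=\tau_{v,1}$ and $c(w_{v,g})=\tau_g$. Hence $W_S+c(W_S)$ contains every linear form in $\Lambda_{\ba(S)}$. The remaining basis elements of $\Lambda_{\ba(S)}^+$ lie in $Z_S$. So $V(S,b)$ is large in $\Lambda_{\ba(S)}$.

By Lemma~\ref{lift}, there is a unique ideal $J(S,b)\in\I_\p$ with type $\ba(S)$ and symbol $V(S,b)$. This ideal determines $S$ through its type, and it equals $R$ if and only if $S=\emptyset$. The ideal in Theorem~\ref{hyper} will be
\[
J=J(\Omega,0).
\]
The idea is that the differences $\tau_i-\tau_{v,0}$ force all indices in $I_v$ to belong to one factor of $J$. That factor must use every index $g$ with $v\in g$, and each $g$ is available only twice.

\begin{lemma}\label{product}
Let $S$ be the disjoint union of $S'$ and $S''$. Suppose that every edge meeting both $S'$ and $S''$ is contained in $S$. Then $\ba(S)=\ba(S')+\ba(S'')$, and
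\[
J(S',b')\,J(S'',b'')=J(S,b'+b'')
\]
for all linear forms $b'\in\Lambda_{\ba(S')}$ and $b''\in\Lambda_{\ba(S'')}$.
\end{lemma}

\begin{proof}
The first assertion is immediate from the definition of $\ba(\cdot)$. Let $Z$ be the span of the $\tau_g^2$ for the edges $g$ that meet both $S'$ and $S''$. These edges are the only indices at which $\ba(S')$ and $\ba(S'')$ are both nonzero, and there both equal $1$. Hence $\Lambda_{\ba(S')}^+\Lambda_{\ba(S'')}^+=Z$.

For such an edge $g$, choose $v'\in g\cap S'$ and $v''\in g\cap S''$. Then $w_{v',g}\,w_{v'',g}=\tau_g^2$. So $V(S',b')V(S'',b'')$ contains $Z$. Computing the product modulo $Z$ gives
\[
V(S',b')V(S'',b'')=D(1+b'+b'')+W_{S'}+W_{S''}+Z_{S'}+Z_{S''}+Z=V(S,b'+b'').
\]
Now apply Lemmas~\ref{types} and~\ref{lift}.
\end{proof}

\begin{lemma}\label{divisors}
Every divisor of $J$ in $\I(R)$ has the form $J(S,b)$.
\end{lemma}

\begin{proof}
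Let $J=B_1B_2$. By Lemma~\ref{types}, the ideals $B_k$ have types $\ba_k=(a_{k,i})_{i\in I}$ and symbols $V_k\subseteq\Lambda_{\ba_k}$ with
\[
\ba_1+\ba_2=\ba(\Omega),\qquad V_1V_2=D+W_\Omega+Z_\Omega .
\]
The constant terms of the elements of $V_k$ form an ideal of $D$, and the product of these two ideals is $D$. So $V_k$ contains an element $u_k$ with constant term $1$, and $V_k=Du_k+V_k^+$. It follows that
\begin{equation}\label{plus}
W_\Omega+Z_\Omega=u_2V_1^++u_1V_2^++V_1^+V_2^+ .
\end{equation}
Let $W^{(k)}$ be the module of linear parts of the elements of $V_k^+$. Taking linear parts in \eqref{plus} gives $W_\Omega=W^{(1)}+W^{(2)}$.

\smallskip
\emph{The vertices.}
Let $\rho$ be the map on linear forms that deletes the terms $\tau_g$ with $g\in\E$. Let $H_v$ be the module of linear forms in the $\tau_i$, $i\in I_v$, whose coefficients sum to $0$. The forms $\rho(w_{v,1})$ and $\rho(w_{v,g})$ are a basis of $H_v$. So $\rho$ maps $W_\Omega$ isomorphically onto $H=\bigoplus_vH_v$.

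Each index in $I\setminus\E$ lies in the support of exactly one of $\ba_1,\ba_2$. Moreover $H=\rho(W^{(1)})+\rho(W^{(2)})$, and $\rho(W^{(k)})$ involves only indices in the support of $\ba_k$. Suppose that $i,j\in I_v$ lie in the supports of $\ba_1$ and $\ba_2$, respectively. Decomposing $\tau_i-\tau_j\in H$ then gives $\tau_i\in\rho(W^{(1)})\subseteq H$, which is false. Thus each $I_v$ lies wholly in one of the two supports.

Let $S$ be the set of $v$ for which $I_v$ lies in the support of $\ba_1$. Then $\rho(W^{(1)})=\bigoplus_{v\in S}H_v$ and $\rho(W^{(2)})=\bigoplus_{v\notin S}H_v$. Since $\rho$ is injective on $W_\Omega$,
\begin{equation}\label{WW}
W^{(1)}=W_S,\qquad W^{(2)}=W_{\Omega\setminus S},\qquad W^{(1)}\cap W^{(2)}=0 .
\end{equation}

\smallskip
\emph{The edges.}
By \eqref{WW}, we have $a_{1,g}\ge1$ if $g$ meets $S$, and $a_{2,g}\ge1$ if $g$ meets $\Omega\setminus S$. If $g$ meets both, then $a_{1,g}=a_{2,g}=1$.

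Now let $g\subseteq S$. By \eqref{plus}, we can write
\[
\tau_g^2=u_2f_1+u_1f_2+q,\qquad f_k\in V_k^+,\quad q\in V_1^+V_2^+ .
\]
The linear parts of $f_1$ and $f_2$ add up to $0$, so both vanish by \eqref{WW}. Hence $f_1$ is a combination of the $\tau_h^2$ with $(a_{1,h},a_{2,h})=(2,0)$. In particular $u_2f_1=f_1$. Likewise $u_1f_2=f_2$ is a combination of the $\tau_h^2$ with $(a_{1,h},a_{2,h})=(0,2)$. Finally, $q$ is a combination of the $\tau_h^2$ with $(a_{1,h},a_{2,h})=(1,1)$.

These three sets of indices $h$ are disjoint. So one of $f_1,f_2,q$ equals $\tau_g^2$, and the other two are zero. It is not $f_2$, because $a_{1,g}\ge1$. It is not $q$, because $\tau_g$ does not occur in $W^{(2)}=W_{\Omega\setminus S}$, and so $\tau_g^2$ does not occur in $V_1^+V_2^+$. Therefore $a_{1,g}=2$ and $\tau_g^2=f_1\in V_1$.

By symmetry, if $g\subseteq\Omega\setminus S$ then $a_{2,g}=2$, so $a_{1,g}=0$.

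\smallskip
We have shown that $\ba_1=\ba(S)$ and $Z_S\subseteq V_1$. The module $Z_S$ contains all terms of degree at least two in $\Lambda_{\ba(S)}$. Together with \eqref{WW}, this gives $V_1=V(S,b)$, where $b$ is the linear part of $u_1$. By Lemma~\ref{lift}, we conclude that $B_1=J(S,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Suppose that $J=B_1\cdots B_r$ with proper ideals $B_k$. By Lemma~\ref{divisors}, we have $B_k=J(S_k,b_k)$ with $S_k\ne\emptyset$. Comparing types gives $\sum_k\ba(S_k)=\ba(\Omega)$. The coordinates $(v,0)$ show that $\Pi=\{S_1,\dots,S_r\}$ is a partition of $\Omega$ into $r$ blocks. The coordinates $g\in\E$ show that $\Pi$ is admissible.

Assume that $\Pi$ is not finest. Since coarsenings of admissible partitions are admissible, some block $S_k$ can be split into two nonempty sets $S',S''$ so that the partition stays admissible. An edge meeting both $S'$ and $S''$ then meets no other block, so Lemma~\ref{product} applies. As $\ba(S_k)=\ba(S')+\ba(S'')$, we can write $b_k=b'+b''$ with linear forms $b'\in\Lambda_{\ba(S')}$ and $b''\in\Lambda_{\ba(S'')}$. Then $B_k=J(S',b')J(S'',b'')$ is not an atom. Hence every factorization of $J$ of length $r$ yields a finest admissible partition with $r$ blocks.

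Conversely, let $\Pi=\{S_1,\dots,S_r\}$ be a finest admissible partition. Merging the blocks one at a time and using Lemma~\ref{product}, we obtain
\[
J=J(S_1,0)\cdots J(S_r,0).
\]
Suppose that one factor is a product of two proper ideals. By the first paragraph, this gives an admissible partition with $r+1$ blocks that contains the other $r-1$ blocks of $\Pi$. It is a proper refinement of $\Pi$, which is impossible. So all $r$ factors are atoms.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
It remains to choose the hypergraph and to check the examples.

\begin{lemma}\label{comb}
For every finite nonempty $L\subseteq\N_{\ge2}$ there is a hypergraph such that the numbers of blocks of its finest admissible partitions form the set $L$.
\end{lemma}

\begin{proof}
A vertex that lies in no edge is a singleton block of every finest admissible partition. Adding such a vertex therefore increases all the numbers in question by $1$. So we may assume that $\min L=2$.

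Let $\Gamma$ be the complete multipartite graph with one part $C_k$ of size $k-1$ for each $k\in L$. Let $\Omega$ consist of the vertices of $\Gamma$ and a new vertex $o$. Let $\E$ consist of the triples $\{o,v,w\}$, where $\{v,w\}$ is an edge of $\Gamma$. For $k\in L$, let $\Pi_k$ be the partition into the set $\Omega\setminus C_k$ and the singletons of $C_k$. It is admissible and has $k$ blocks.

Let $\Pi$ be any admissible partition, and let $S$ be the complement of the block containing $o$. Two vertices of $S$ that are adjacent in $\Gamma$ lie in the same block. If $S$ meets two parts of $\Gamma$, then it induces a connected subgraph of $\Gamma$, so $\Pi$ has exactly two blocks. Otherwise $S\subseteq C_k$ for some $k$, and $\Pi_k$ refines $\Pi$. Thus a finest admissible partition has two blocks or equals some $\Pi_k$. In either case its number of blocks lies in $L$.

Finally, each $\Pi_k$ is finest. A proper refinement has at least three blocks, and its set $S$ properly contains $C_k$ and so meets two parts. By the previous paragraph, it is not admissible.
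\end{proof}

Theorem~\ref{hyper} and Lemma~\ref{comb} prove the main assertion of Theorem~\ref{B}. In case (a) take $\p=(X_1,X_2)$, and in case (b) take $\p=(2,X)$. In case (c) take the ideal generated by two members of a regular system of parameters.

In case (d), write $R=K[z_1,\dots,z_n]$ with $K$ infinite and perfect. Choose $0\ne f\in R$ such that $U=\operatorname{Spec}R[1/f]$ is smooth over $K$. The functions $f,fz_1,\dots,fz_n$ define an immersion $U\to\mathbb A_K^{n+1}$. By Bertini's theorem \cite[Chapter I, \S6]{Jo}, two general affine hyperplanes cut $U$ in a nonempty smooth subscheme of pure codimension two. Scale their equations to have constant term $1$. They then pull back to elements $x,y\in1+fR$.

Since $f$ is invertible modulo $x$, the ring $R/(x,y)$ is the coordinate ring of this smooth subscheme. It is therefore a finite product of domains. Let $\p$ be a minimal prime over $(x,y)$, and put $R'=(1+\p)^{-1}R$. The other minimal primes over $(x,y)$ are comaximal with $\p$, so $\p R'=(x,y)R'$. The element $f$ divides $1-x$, so $R'$ is a localization of $R[1/f]$ and is a regular domain. Since $(x,y)R'$ has height two, the sequence $x,y$ is regular in $R'$. This completes the proof of Theorem~\ref{B}.\qed

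\begin{remark}
Let $(R,\mathfrak m)$ be a two-dimensional regular local ring. By \eqref{pB}, the ideals constructed above satisfy $\mathfrak m\overline J\subseteq J\subseteq\overline J$, where $\overline J$ is the integral closure of $J$. Integrally closed ideals factor uniquely into simple integrally closed ideals. By contrast, every finite nonempty subset of $\N_{\ge2}$ already occurs as a length set among the ideals $J$ for which $\overline J/J$ is annihilated by $\mathfrak m$.
\end{remark}

\begin{remark}
Theorem~\ref{B} does not prescribe the number of factorizations, since the factors $J(S,b)$ vary with $b$. Our construction also does not address the analogous question for the monoid of monomial ideals studied in \cite{BC,BCK}.
\end{remark}

\end{document}
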